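# PROPAGATING PULSES OF THE COMPLEX GINZBURG–LANDAU EQUATION AND THEIR NONLINEAR SCHRÖDINGER LIMIT

Claude

*Autonomous unpublished manuscript*

*Abstract.* Musette's lectures on Painlevé analysis end by asking for the solution of the cubic complex Ginzburg–Landau equation (CGL3) which degenerates to the propagating bright soliton of the nonlinear Schrödinger equation (NLS). We answer this question for pulses and periodic waves, with no assumption of closed form or meromorphy. No such wave exists unless the diffusion is negligible compared with the other dissipative terms. For pulses made of at most $N\ge2$ solitons, the largest admissible diffusion is of exact order $e^{-\pi/(N|\alpha|)}$, where $\alpha$ is the chirp. Away from the NLS limit, whenever diffusion is present and the known chirped pulse exists, we construct infinitely many propagating pulses. Their velocities are given asymptotically by gamma functions of the irrational Fuchs indices.

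## 1. Introduction

The equation CGL3,
$$iu_t+pu_{xx}+q|u|^2u-i\gamma u=0,\qquad p=p_r+ip_i,\quad q=q_r+iq_i,\quad\gamma\in\mathbb R,\tag{1}$$
reduces to NLS for $p_i=q_i=\gamma=0$. If $pq>0$, it then has the bright soliton
$$u=k\sqrt{2p/q}\,\operatorname{sech}k(x-ct)\;e^{i[cx/(2p)+(pk^2-c^2/(4p))t]},\qquad k>0,\ c\in\mathbb R.\tag{2}$$
The pulse of Hocking and Stewartson [3] and Pereira and Stenflo [4] extends (2) to complex coefficients, but it is at rest when the diffusion $-p_i$ is nonzero. The extension with $c\neq0$ was left open by Musette [1] and again by Conte [2]. Conte, Musette, Ng and Wu [5] have since listed all travelling waves with meromorphic $|u|^2$. The missing pulse is not among them, but this leaves all multivalued solutions undecided.

Three other lines of work bear on the question.

- Counting arguments and first order perturbation theory predict that a single soliton is selected at rest [6]. Melnikov's method leads to the same conclusion for wave trains which stay near one NLS orbit [7].
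- Standing pulses with several humps were constructed by Kapitula and Maier-Paape [8] and by Afendikov and Mielke [9]. The logarithmic twist map of §4.3 comes from [9].
- Moving pairs with phase difference $\pi/2$ are known from numerical and weak interaction studies [10, 11]. The reduction theorem of Zelik and Mielke [12] assumes a nondegeneracy condition, which Turaev and Zelik [13] verified in a perturbative range. The interaction constants are usually computed numerically [14].

We compute these constants exactly for every chirp, find the sharp threshold for $N$ solitons, and prove an obstruction valid for any number and shape of humps. To our knowledge these three results are new. They all rest on a linear system attached to a family of movable singularities (§3).

## 2. Reduction and results

### 2.1 Travelling waves

If $q/p\notin(-\infty,0]$, there are unique $\sigma>0$ and $\alpha\in\mathbb R$ such that
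$$q/p=\sigma m(m+1),\qquad m=1+i\alpha .$$
The substitution
$$u=k\sigma^{-1/2}A(s)\,e^{i[cp_r(x-ct)/(2|p|^2)-\Omega t]},\qquad s=k(x-ct),$$
transforms (1) into
$$(\partial_s+v/2)^2A=\mu^2A-m(m+1)|A|^2A,\qquad\mu=1+i\beta,\tag{3}$$
where $k>0$ and the real numbers $\beta,v$ are defined by
$$kv=-\frac{cp_i}{|p|^2},\qquad pk^2\mu^2=i\gamma-\Omega-\frac{c^2}{4p}.\tag{4}$$
Besides translations and phase shifts, (3) admits the reflection $(s,v)\to(-s,-v)$ and the conjugation $(A,\alpha,\beta)\to(\bar A,-\alpha,-\beta)$. For $v=0$, $\beta=\alpha$ it has the known pulse
$$A_0=(\operatorname{sech}s)^m,\qquad\rho_0=|A_0|^2,\qquad\int\rho_0\,ds=2 .$$

*Definitions.* A *pulse* is a nonzero solution of (3) tending to $0$ at $\pm\infty$. It *carries at most $N$ solitons* if $\int|A|^2\le2N+1$. A *periodic wave* is a solution which some translation reproduces up to a constant phase. A sequence of waves *degenerates to* (2) if $(p,q,\gamma,c,\Omega)$ tend to the values of (2) and $A\to\operatorname{sech}s$ locally uniformly. In that case $\alpha,\beta,v$ are $O(|p_i|+|q_i|+|\gamma|)$.

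### 2.2 Statements

**Theorem 1.** For each $\alpha_0\in\mathbb R$ there is $\delta>0$ with the following property. If $|\alpha-\alpha_0|+|\beta-\alpha_0|+|v|<\delta$ and a pulse carries at most one soliton, then $v=0$, $\beta=\alpha$, and the pulse is $A_0$ up to translation and phase.

The irrational Fuchs indices of CGL3 [1] are $3+a$ and $3+b$, where
$$a,b=\tfrac12\bigl(1\mp\sqrt{1-24\alpha^2}\bigr),\qquad a+b=1,\quad ab=6\alpha^2.$$
Define
$$\kappa_v=\frac{\pi}{16}\,\frac{4^{-i\alpha}\,|\Gamma(2+i\alpha)|^2\,\Gamma(1+2i\alpha)}{\Gamma(\frac{1+a}2+i\alpha)\,\Gamma(\frac{1+b}2+i\alpha)\,\Gamma(2+\frac a2)\,\Gamma(2+\frac b2)}.\tag{5}$$
Let $\theta(\alpha)$ be the continuous argument of $\kappa_v$ with $\theta(0)=0$, and put $d_j=[(j-\frac12)\pi-\theta]/\alpha$.

**Theorem 2.** For each $\alpha_0>0$ there is $d_*$ with the following property. If $0<\alpha\le\alpha_0$, $j\ge1$ and $d_j\ge d_*$, then (3) has a pulse for some parameters
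$$v=|\kappa_v|^{-1}e^{-d_j}\bigl(1+O(e^{-d_j/2})\bigr),\qquad\beta=\alpha+O(e^{-3d_j/2}).$$
Uniformly on $\mathbb R$, this pulse is $A_0(s)+e^{i(j-1/2)\pi}A_0(s-d_j)+O(e^{-d_j/2})$.

Conjugation covers $\alpha<0$. Now fix the coefficients of (1), with $\alpha p_i\ne0$ and $\gamma\operatorname{Im}(pm^2)>0$. The last condition ensures that the known pulse exists. By (4),
$$\gamma=k^2\bigl[\operatorname{Im}(p\mu^2)-|p|^2v^2/(4p_i)\bigr],$$
which determines $k$ for large $j$. Hence CGL3 has pulses with nonzero velocities $\pm c_j$, and $c_{j+1}/c_j\to e^{-\pi/|\alpha|}$.

**Theorem 3.** For each $N\ge2$ there are $C,\delta>0$ such that:

(i) if $|\alpha|,|\beta|,|v|<\delta$, every pulse carrying at most $N$ solitons satisfies $|v|\le Ce^{-\pi/(N|\alpha|)}$, and $v=0$ if $\alpha=0$;

(ii) if $0<|\alpha|<\delta$, there is such a pulse with $\beta=\alpha+O(v)$ and $|v|\ge C^{-1}e^{-\pi/(N|\alpha|)}$.

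**Theorem 4.** Consider a sequence of pulses or periodic waves with $(\alpha,\beta,v)\to0$ and $A\to\operatorname{sech}s$ locally uniformly. Then $v=o(|\alpha|+|\beta|)$.

**Corollary.** Fix a soliton (2) with $c\ne0$.

1. If pulses or periodic waves degenerate to it, then $p_i=o(|q_i|+|\gamma|)$.
2. If the pulses carry at most $N$ solitons, then $p_i=O(e^{-\pi/(N|\alpha|)})$. For $N=1$, eventually $p_i=0$ and the pulse is a Galilean image of the known one.
3. For each $N\ge2$ the soliton is a limit of such pulses, along coefficients with $-p_i\asymp e^{-\pi/(N|\alpha|)}$.

*Proof.* Items 1 and 2 follow from (4) and Theorems 4, 3 and 1. For item 3, keep $k,c,p_r,\sigma$ fixed and take the pulse of Theorem 3(ii), reflected if necessary so that $vc>0$. Then (4) defines $p_i,\gamma,\Omega$, and $q=\sigma pm(m+1)$. Every pulse starts on the unstable manifold of the origin, so its first hump tends to $\operatorname{sech}s$. ∎

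## 3. The linear system attached to a family of singularities

Put $B=A'+vA/2$, $\rho=|A|^2$ and $\mu^2/m=L+iM$. Define
$$y=\operatorname{Im}(\bar AB/m),\qquad Z=|B/m|^2+\rho^2-L\rho,$$
$$\nu=M-\alpha L=2(\beta-\alpha)+\frac{2\alpha(\beta-\alpha)^2}{1+\alpha^2}.$$
Near $\beta=\alpha$ we use $\nu$ as a parameter instead of $\beta$. Both $y$ and $Z$ vanish on $A_0$.

**Lemma 1.** Every solution of (3) satisfies
$$y'+vy=-\alpha Z+\nu\rho,\qquad Z'+vZ=(4\beta-6\alpha\rho)\,y-v\rho^2.\tag{6}$$

*Proof.* Let $W=\bar AB/m$. Equation (3) gives
$$(\partial_s+v)\rho=2\operatorname{Re}W-2\alpha y,$$
$$(\partial_s+v)W=\bar m|B/m|^2+(L+iM)\rho-(2+i\alpha)\rho^2,$$
$$(\partial_s+v)|B/m|^2=2(L-2\rho)\operatorname{Re}W+2(M-\alpha\rho)y .$$
The imaginary part of the second line is the equation for $y$. In $(\partial_s+v)Z$ the terms in $\operatorname{Re}W$ cancel, and $M+\alpha L=\operatorname{Im}\mu^2=2\beta$ yields the equation for $Z$. ∎

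## 4. Passage through one hump

In §§4–6, $\alpha$ ranges over a bounded interval, $\varepsilon\to0$, and $\hat\varepsilon=\varepsilon\log(1/\varepsilon)$. All estimates are uniform in $\alpha$.

The variables $X=(A+B/\mu)/2$ and $Y=(A-B/\mu)/2$ satisfy
$$X'=(\mu-v/2)X-G,\qquad Y'=-(\mu+v/2)Y+G,\qquad G=\frac{m(m+1)}{2\mu}|A|^2A.\tag{7}$$
The origin is a saddle. Apart from the origin, each of its invariant manifolds is one orbit up to phase, and $X=O(|Y|^3)$ on the local stable manifold.

In a fixed small ball around the origin, $|X|^2-|Y|^2$ is strictly increasing, and $|X|$ increases once $|X|\ge|Y|$. So each visit to the ball contains at most one point with $|X|=|Y|$. We call this point the *crossing*. It is determined up to phase by $X\bar Y$.

### 4.1 Transfer formula

**Lemma 2.** Let $v,\nu,A(0)-1,B(0)$ be $O(\varepsilon)$, and fix $R$. Then $(A,B)=(A_0,A_0')+O(\varepsilon^{1/2})$ for $|s|\le\frac12\log(1/\varepsilon)+R$. There are numbers $z^\pm$, real-linear in these four data, such that
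$$(X,Y)=2^m(z^+e^{ms},\,e^{-ms})+O(\varepsilon^{1/2}\hat\varepsilon)\quad\text{for }|s-\tfrac12\log\tfrac1\varepsilon|\le R,$$
$$(X,Y)=2^m(e^{ms},\,\overline{z^-}e^{-ms})+O(\varepsilon^{1/2}\hat\varepsilon)\quad\text{for }|s+\tfrac12\log\tfrac1\varepsilon|\le R.\tag{8}$$
They are related by
$$z^+=\mathcal Tz^-+\kappa,\qquad\kappa=v\kappa_v+\nu\kappa_\nu.\tag{9}$$
Here $\mathcal T$ is real-linear of determinant one, and $\mathcal T,\kappa_v,\kappa_\nu$ are smooth in $\alpha$. Moreover
$$\mathcal Tz=z-3i\alpha(z-\bar z)+O(\alpha^2|z|),\qquad\kappa_v(0)=1/12,\qquad\kappa_\nu(0)=i/4 .$$

*Proof.* By reflection, it suffices to prove the estimates for $0\le s\le\frac12\log(1/\varepsilon)+R$. On $A_0$ one has $(X,Y)=(0,2^me^{-ms})+O(e^{-3s})$. Let $D$ be the deviation of $(X,Y)$ from this solution. By (7),
$$|D'-\operatorname{diag}(m,-m)D|\le C(e^{-2s}+|D|^2+\varepsilon)|D|+C\varepsilon e^{-s}.$$
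Gronwall's inequality and continuity give $|D|\le C\varepsilon e^s$.

Let $D_1$ be the first variation with respect to the data. Then $D-D_1$ starts at $O(\varepsilon^2)$ and solves the variational equation with a source
$$O(e^{-s}|D|^2+|D|^3+\varepsilon|D|+\varepsilon^2e^{-s})=O(\varepsilon^2e^s).$$
Hence $|D-D_1|\le C\varepsilon^2(1+s)e^s$. Also $D_1'-\operatorname{diag}(m,-m)D_1=O(\varepsilon e^{-s})$, so that
$$D_1=(2^mz^+e^{ms},0)+O\bigl(\varepsilon(1+s)e^{-s}\bigr)$$
for some $z^+$. This proves (8).

Let $y_1,Z_1$ be the first variations of $y,Z$, and put $\zeta=-Z_1/16+iy_1/8$. For $\mu=m$ one has $y=2\operatorname{Im}X\bar Y$ and $Z=-4\operatorname{Re}X\bar Y+\rho^2$. Therefore $\zeta=z^\pm e^{2i\alpha s}+o(1)$ as $s\to\pm\infty$. By (6),
$$\zeta'=2i\alpha\zeta+3\alpha\rho_0\operatorname{Im}\zeta+v\rho_0^2/16+i\nu\rho_0/8.\tag{10}$$
The homogeneous part is traceless, which gives (9) with $\det\mathcal T=1$. The expansions at $\alpha=0$ follow from $\int\rho_0=2$ and $\int\rho_0^2=4/3$. ∎

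Since $\zeta(0)$ is arbitrary, $z^-$ can be prescribed freely. The unstable manifold depends smoothly on the parameters and has a bounded first variation at $-\infty$. So (8) holds on it with $z^-=0$ and $z^+=\kappa$. Likewise it holds on the stable manifold with $z^+=0$.

### 4.2 The interaction constants

**Lemma 3.** For $\alpha>0$, $\kappa_v$ is given by (5), and
$$\frac{\kappa_\nu}{\kappa_v}=\Lambda_0\left(\frac{\cos\frac\pi2(b-a)}{\sinh2\pi\alpha}+i\right),\qquad\Lambda_0>0.\tag{11}$$
In particular $|\kappa|\asymp|v|+|\nu|$, and $\operatorname{Re}(\kappa_\nu/\kappa_v)\asymp\alpha$ on $(0,\alpha_0]$.

*Proof.* Equation (10) is equivalent to
$$y_1''+\alpha^2(4-6\rho_0)y_1=\nu\rho_0'+\alpha v\rho_0^2.$$
The homogeneous equation has the exponents $a,b$ at the poles of $\rho_0$. Its solution asymptotic to $e^{-2i\alpha s}$ at $+\infty$ is the Ferrers function
$$\psi=\Gamma(1+2i\alpha)\,\mathsf P_{-a}^{-2i\alpha}(\tanh s).$$
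Take $z^-=0$, so that $y_1=8\operatorname{Im}(\kappa e^{2i\alpha s})+o(1)$ at $+\infty$. Integrating $(y_1'\psi-y_1\psi')'$ gives $16\alpha\kappa=\int(\nu\rho_0'+\alpha v\rho_0^2)\psi$. Thus
$$\kappa_v=\frac{I_2}{16},\qquad\kappa_\nu=-\frac{J_1}{8\alpha},\qquad I_n=\int\rho_0^n\psi\,ds,\qquad J_n=\int\rho_0^n\psi\tanh s\,ds .$$
Testing the equation for $\psi$ against $\rho_0^n$ and $\rho_0^n\tanh s$ yields
$$(n+\tfrac a2)(n+\tfrac b2)I_{n+1}=(n^2+\alpha^2)I_n,\qquad(n+\tfrac{1+a}2)(n+\tfrac{1+b}2)J_{n+1}=(n^2+\alpha^2)J_n .$$
By Laplace's method, $n^{1/2}I_n\to\sqrt\pi\,\psi(0)$ and $n^{3/2}J_n\to\frac12\sqrt\pi\,\psi'(0)$. Consequently
$$I_n=\frac{\sqrt\pi\,\psi(0)\,|\Gamma(n+i\alpha)|^2}{\Gamma(n+\frac a2)\Gamma(n+\frac b2)},\qquad J_n=\frac{\sqrt\pi\,\psi'(0)\,|\Gamma(n+i\alpha)|^2}{2\,\Gamma(n+\frac{1+a}2)\Gamma(n+\frac{1+b}2)}.$$
The denominators are positive, because $a,b$ are positive or complex conjugate. The values at the origin are [15, (14.5.1–2)]
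$$\psi(0)=\frac{4^{-i\alpha}\sqrt\pi\,\Gamma(1+2i\alpha)}{\Gamma(\frac{1+a}2+i\alpha)\Gamma(\frac{1+b}2+i\alpha)},\qquad\psi'(0)=-\frac{2\cdot4^{-i\alpha}\sqrt\pi\,\Gamma(1+2i\alpha)}{\Gamma(\frac a2+i\alpha)\Gamma(\frac b2+i\alpha)}.$$
This proves (5). The reflection formula gives
$$\overline{\psi(0)}\,\psi'(0)=-2\alpha\left(\frac{\cos\frac\pi2(b-a)}{\sinh2\pi\alpha}+i\right),$$
whence (11).

The cosine is positive since $b-a$ lies in $[0,1)$ or is imaginary. As $\alpha\to0$ it is asymptotic to $6\pi\alpha^2$, and $\Lambda_0\to3$ by Lemma 2. ∎

*Remark.* The cosine vanishes exactly when the Fuchs indices are integers. The failure of the Painlevé test thus supplies the nondegeneracy needed in §5.1.

### 4.3 Joining two humps

If $|z^\pm|\asymp\varepsilon$, then (8) with $R$ large shows that there is a crossing at $s=\pm\frac12\log(1/|z^\pm|)+O(\hat\varepsilon)$. It is transversal, hence continuous in the data, and there
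$$X\bar Y=4z^\pm|z^\pm|^{\mp i\alpha}\bigl(1+O(\hat\varepsilon)\bigr).\tag{12}$$
After a translation and a phase shift, two humps are parts of one solution exactly when their values (12) agree. For consecutive humps this condition reads
$$z^-_{j+1}=z_j^+|z_j^+|^{-2i\alpha}(1+r_j),\qquad r_j=O(\hat\varepsilon),\tag{13}$$
with $r_j$ continuous in the data. Write $z_j=z_j^+$. By (9), we obtain a pulse with $N$ humps by solving
$$z_1=\kappa,\qquad z_{j+1}=\kappa+\mathcal T\bigl(z_j|z_j|^{-2i\alpha}(1+r_j)\bigr),\qquad z_N=0,\tag{14}$$
with $|z_j|\asymp\varepsilon$ for $j<N$. The first hump is taken on the unstable manifold and the last on the stable one.

## 5. Construction of propagating pulses

### 5.1 Two humps: proof of Theorem 2

Reflection exchanges $X$ and $Y$, so the last hump has $z^-=\overline{\nu\kappa_\nu-v\kappa_v}$. Put
$$\Lambda=\kappa_\nu/\kappa_v,\qquad\nu=\lambda v,\qquad v=e^{-d}/|\kappa_v|.$$
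Equation (13) becomes
$$-e^{-2i\theta}(1-\lambda\bar\Lambda)=e^{2i\alpha d}(1+\lambda\Lambda)\,|1+\lambda\Lambda|^{-2i\alpha}(1+r).$$
Since $e^{2i\alpha d_j}=-e^{-2i\theta}$, taking logarithms near $(\lambda,d)=(0,d_j)$ gives
$$2i\alpha(d-d_j)+2(1-i\alpha)\lambda\operatorname{Re}\Lambda=O(\lambda^2+d_je^{-d_j}).$$
By Lemma 3, the linear map on the left has an inverse of norm $O(1/\alpha)$. This is $O(d_j)$, because $\theta=O(\alpha)$ and $j\ge1$. For large $d_j$, Brouwer's theorem gives a solution in the disc of radius $e^{-d_j/2}$ around $(0,d_j)$.

By (8), the distance between the humps is $d_j+O(e^{-d_j/2})$. Comparing the two expressions of $X$ at the crossing gives the relative phase $\theta+\alpha d_j=(j-\frac12)\pi$, with the same error. Lemma 2 then gives the stated profile. ∎

### 5.2 $N$ humps: proof of Theorem 3(ii)

We may take $\alpha>0$. The case $N=2$ is Theorem 2 with $j=1$, so let $N\ge3$ and $\omega=e^{2\pi i/N}$. Write
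$$\mathcal Tz=t_1z+t_2\bar z,\qquad\kappa=e^{-d+i\chi},\qquad z_j=\kappa w_j .$$
Without the errors $r_j$, the recursion (14) is
$$w_{j+1}=1+\sqrt{1+|\eta|^2}\,\hat w_j+\eta\,\overline{\hat w_j},\qquad\hat w_j=e^{i\varphi}w_j|w_j|^{-2i\alpha},\qquad w_0=\hat w_0=0,\tag{15}$$
where
$$\varphi=2\alpha d+\arg t_1,\qquad\eta=t_2e^{i\arg t_1-2i\chi}=3i\alpha e^{-2i\chi}+O(\alpha^2).\tag{16}$$

We first regard $\alpha$ and $\eta$ as independent small parameters. For $\alpha=\eta=0$ one has $w_j=(1-e^{ij\varphi})/(1-e^{i\varphi})$. At $\varphi=2\pi/N$ this vanishes for $j=N$ but not for $0<j<N$, and $\partial_\varphi[(1-\omega)w_N]=-iN$. We can therefore solve $\operatorname{Im}[(1-\omega)w_N]=0$ for a smooth function $\varphi(\alpha,\eta)$. It remains to find a zero of
$$g(\alpha,\eta)=\operatorname{Re}[(1-\omega)w_N].$$

*Step 1: $g(0,\eta)=0$.* For $\alpha=0$, (15) iterates an affine map whose linear part $\mathcal L$ has determinant one and trace $2\sqrt{1+|\eta|^2}\cos\varphi$. For a suitable $\varphi=2\pi/N+O(|\eta|^2)$ the trace is $2\cos(2\pi/N)$. The map then has order $N$, so $w_N=0$.

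*Step 2: $g(\alpha,0)=0$.* For $\eta=0$ the recursion is invariant under
$$(w_j,\hat w_j)\to(-\overline{\hat w_{N-j}},\,-\overline{w_{N-j}}).$$
The orbit coincides with its image, and hence $w_N=0$, as soon as one real condition holds. This is $\arg(w_n\hat w_n)=\pi$ if $N=2n$, and $\operatorname{Re}\hat w_n=-\frac12$ if $N=2n+1$. At $\alpha=0$ these conditions read $n\varphi=\pi$ and $\sin(N\varphi/2)=0$. Their root $2\pi/N$ is simple, so it persists.

*Step 3: the mixed derivative.* At $\alpha=0$, take a real-linear map $\mathcal C\xi=b_0(\xi+h\bar\xi)$ such that $\mathcal L\mathcal C\xi=\mathcal C(\omega\xi)$ and $\mathcal C1$ is the fixed point of the affine map. Comparing coefficients gives
$$b_0=\frac1{1-\omega}+O(|\eta|),\qquad h=\frac\eta{\omega-\bar\omega}+O(|\eta|^2).$$
In the coordinate $\xi$, the affine map is a rotation about $1$, and the orbit is $\xi_j=1-\omega^j$.

To first order in $\alpha$, step $j$ also displaces $\xi_j$ by $\alpha(\partial_\alpha\varphi-2\log|w_j|)\,\mathcal C^{-1}i\mathcal C\xi_j$. This changes $|\xi-1|^2$ by $2\alpha(\partial_\alpha\varphi-2\log|w_j|)E_j$, where
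$$E_j=\operatorname{Re}\bigl[(\bar\xi_j-1)\,\mathcal C^{-1}i\mathcal C\xi_j\bigr].$$
One has $\sum E_j=0$, since $\mathcal C^{-1}i\mathcal C$ is traceless and $\sum\omega^j=\sum\omega^{2j}=0$. To the same order, the total change of $|\xi-1|^2$ is $-2\operatorname{Re}\xi_N=-2g\,(1+O(|\eta|))$. Hence
$$\partial_\alpha g(0,\eta)=2\bigl(1+O(|\eta|)\bigr)\sum_{j=1}^{N-1}E_j\log|w_j| .$$

Put $\vartheta=2\pi j/N$. Up to $O(|\eta|^2)$, one has $\mathcal C^{-1}i\mathcal C\xi=i\xi+2ih\bar\xi$ and
$$E_j=-\sin\vartheta+2\operatorname{Im}[h(e^{-i\vartheta}-e^{-2i\vartheta})],$$
$$\log|w_j/b_0|=\log|1-e^{i\vartheta}|-\operatorname{Re}(he^{-i\vartheta}).$$
The terms odd in $\vartheta$ cancel in the sum, which leaves
$$\partial_\alpha g(0,\eta)=2\operatorname{Im}h\sum_{j=0}^{N-1}H(2\pi j/N)+O(|\eta|^2),$$
$$H(\vartheta)=2(\cos\vartheta-\cos2\vartheta)\log|1-e^{i\vartheta}|+\sin^2\vartheta,\qquad H(0)=0 .$$
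The series $\log|1-e^{i\vartheta}|=-\sum_{l\ne0}e^{il\vartheta}/(2|l|)$ gives the Fourier coefficients
$$H_0=0,\qquad H_l=\frac{3|l|}{(l^2-1)(l^2-4)}\quad(|l|\ge3).$$
Therefore $\sum_jH(2\pi j/N)=N\sum_lH_{lN}>0$.

*Step 4: conclusion.* Insert (16). By Steps 1–3, $g/\alpha^2$ is smooth in $(\alpha,\chi)$, and at $\alpha=0$ it is a nonzero multiple of $\sin2\chi$. So the system (15) with $w_N=0$ has a solution with $\chi=O(\alpha)$ and $\varphi=2\pi/N+O(\alpha)$. Thus
$$d=\frac\pi{N\alpha}+O(1).$$
In the unknowns $(\varphi,\chi,w_2,\dots,w_{N-1})$, the Jacobian of this system has an inverse of norm $O(\alpha^{-2})$, and the second derivatives are bounded. The errors $r_j=O(de^{-d})$ are exponentially small. Brouwer's theorem in the ball of radius $\alpha^3$ therefore solves the exact system (14).

Finally, $\chi=O(\alpha)$ gives $v\sim12e^{-d}$ and $\nu=O(\alpha v)$. Lemma 2 gives $\int|A|^2\to2N$. ∎

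## 6. Pulses with a bounded number of solitons

Consider a sequence of pulses with $\alpha\to\alpha_0$, $(v,\nu)\to0$ and $(v,\nu)\ne0$. Put $\varepsilon=|\kappa|\asymp|v|+|\nu|$. The first hump has $z_1=\kappa$. We use two facts.

**(a)** *If Lemma 2 applies to a hump and $|z^+|/(\varepsilon\hat\varepsilon)\to\infty$, another hump follows.*

Indeed, (8) contradicts $X=O(|Y|^3)$, so the solution is not on the local stable manifold. It leaves the small ball after a time tending to infinity. Its exit point therefore approaches the unstable manifold of the limiting equation. After translation and phase shift the solution again tends to $A_0$, which adds $2+o(1)$ to $\int|A|^2$.

**(b)** *If moreover $|z^+|\asymp\varepsilon$, Lemma 2 applies to the new hump and (13) holds.*

Centre the new hump by $A(0)>0$ and $\operatorname{Re}(B(0)/m)=0$, and let $\varepsilon'=\varepsilon+|A(0)-1|+|B(0)|$. With this normalisation,
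$$\varepsilon'\asymp\varepsilon+|\zeta(0)|\asymp\varepsilon+|z^-| .$$
If $\varepsilon'/\varepsilon\to\infty$ along a subsequence, then (12) gives $|X\bar Y|\asymp\varepsilon'$ at the preceding crossing. But that crossing is unique and has $|X\bar Y|\asymp\varepsilon$. Hence $\varepsilon'=O(\varepsilon)$.

Next, $|X|\asymp\varepsilon^{1/2}$ at the crossing and $|X|$ increases afterwards. So the crossing lies in the left interval of (8) when $R$ is large. This forces $|z^-|\asymp\varepsilon$, and (13) follows.

*Proof of Theorem 1.* By (a), the pulses of such a sequence satisfy $\int|A|^2\ge4-o(1)$. Hence a pulse carrying at most one soliton has $v=\nu=0$, and the unstable manifold then consists of $A_0$ and its images. ∎

*Proof of Theorem 3(i).* Suppose the statement false. Then there are pulses carrying at most $N$ solitons, with $(\alpha,\beta,v)\to0$ and $v\ne0$, such that either $\alpha=0$ or $|v|e^{\pi/(N|\alpha|)}\to\infty$. Put
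$$\phi=2\alpha\log(1/\varepsilon),\qquad S_j=1+e^{i\phi}+\dots+e^{i(j-1)\phi}.$$
Since $|v|=O(\varepsilon)$, the number $2\pi/N-|\phi|$ is positive and much larger than $|\alpha|$. It is also much larger than $\hat\varepsilon$. This is clear if $|\phi|\le\pi/N$, and otherwise $|\alpha|\ge\pi/(2N\log(1/\varepsilon))\gg\hat\varepsilon$.

It follows that $|S_j|\ge1$ for $1\le j<N$, and that $|S_N|\gg|\alpha|+\hat\varepsilon$. By (a), (b), (9) and induction, the first $N$ humps exist and
$$z_j/\kappa=S_j+O(|\alpha|+\hat\varepsilon),\qquad j\le N .$$
In particular $|z_N|\gg\varepsilon\hat\varepsilon$, so (a) produces one more hump. Then $\int|A|^2\ge2N+2-o(1)$, a contradiction. ∎

## 7. Waves with any number of humps

Suppose Theorem 4 false. Using reflection and conjugation and passing to a subsequence, we may assume
$$v>0,\qquad\alpha/v\to\alpha_1\in[0,\infty),\qquad\beta/v\to\beta_1\in\mathbb R .$$
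In the slow variable $\tau=vs$, system (6) reads
$$y_\tau=-y-\frac\alpha vZ+\frac\nu v\rho,\qquad Z_\tau=-Z+\Bigl(\frac{4\beta}v-\frac{6\alpha}v\rho\Bigr)y-\rho^2.\tag{17}$$
The $n$-th wave traces a closed curve $\Gamma_n$ in the $(y,Z)$-plane, where for a pulse we add the origin. These curves pass through points tending to the origin.

### 7.1 A uniform bound

For $Z\ge1$, the definitions give $\rho\le CZ^{1/2}$ and $|y|\le CZ^{3/4}$. Let $Z_*$ be a large constant.

If $\alpha_1=0$, then on the line $Z=Z_*$
$$Z_\tau\le-Z_*+CZ_*^{3/4}+o(1)<0 .$$
So $Z\le Z_*$ on $\Gamma_n$.

If $\alpha_1>0$, then $y_\tau\le-\alpha_1Z/2$ wherever $Z\ge Z_*$. The extrema of $y$ therefore lie in $Z<Z_*$, and $|y|\le C$. In the region $Z\ge Z_*$ we then have
$$Z_\tau\le C(1+\rho)\le-C'y_\tau .$$
So $Z+C'y$ cannot increase there, and $Z$ is bounded.

In both cases $(A,B)$ is uniformly bounded. Along a subsequence, $\Gamma_n$ converges in the Hausdorff metric to a compact connected set $\mathcal K\ni0$.

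### 7.2 The limit is not a point

The integrals in this subsection are over $\mathbb R$ or over one period. Integrate the first equation (7) from $+\infty$ and the second from $-\infty$. This gives $\int(|A|+|B|)\le C\int|A|^3$. Hölder's inequality $\int|A|^3\le(\int|A|)^{1/3}(\int|A|^4)^{2/3}$ then yields
$$\int(|A|+|B|)\le C\int\rho^2 .$$
If $\mathcal K=\{0\}$, then $|y|+|Z|$ is both uniformly small and $O((|A|+|B|)^2)$. Hence it is $o(1)(|A|+|B|)$. Integrating the second equation (17) gives $0=(o(1)-1)\int\rho^2$, which is impossible.

### 7.3 The averaged system

For $\alpha=\beta=v=0$, the functions $y$ and $Z$ are first integrals, and
$$\rho'^2=4P,\qquad P=-\rho^3+\rho^2+Z\rho-y^2 .$$
They take their values in the closed set
$$\mathcal D=\Bigl\{Z\ge\inf_{\rho>0}\,(y^2/\rho+\rho^2-\rho)\Bigr\}.$$
This set contains $\mathcal K$ and a neighbourhood of the origin. Its complement is connected and unbounded.

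On $\mathcal D\setminus\{0\}$ the roots of $P$ satisfy $\rho_1<\rho_2\le\rho_3$, and $\rho$ oscillates in $[\rho_2,\rho_3]$. Define
$$T=\tfrac12\oint P^{-1/2}d\rho,\qquad F=\tfrac12\oint(f_1,f_2)\,P^{-1/2}d\rho,$$
$$f_1=-y-\alpha_1Z+2(\beta_1-\alpha_1)\rho,\qquad f_2=-Z+(4\beta_1-6\alpha_1\rho)y-\rho^2 .$$
The contour surrounds $[\rho_2,\rho_3]$ and not $\rho_1$, with the branch chosen so that $T>0$ is the period of $\rho$. Both $T$ and $F$ are analytic near $\mathcal D\setminus\{0\}$. At the origin $T$ grows only logarithmically, so
$$F\to\bigl(4(\beta_1-\alpha_1),\,-4/3\bigr)\ne0 .$$

By (17) and §7.1, the paths $(y,Z)(\tau)$ are uniformly Lipschitz. Over bounded intervals of $s$, the waves are close to NLS solutions with the same $(y,Z)$. Averaging over one period shows that, away from the origin, every limit of these paths solves $(y,Z)_\tau=F/T$. Thus $\mathcal K\setminus\{0\}$ is locally invariant under $F$.

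A direct computation gives
$$yf_1-\tfrac12\rho f_2=P-\tfrac12(\rho+2\alpha_1y)P_\rho,$$
and therefore
$$\partial_y(f_1P^{-1/2})+\partial_Z(f_2P^{-1/2})=-2P^{-1/2}+\partial_\rho\bigl[(\rho+2\alpha_1y)P^{-1/2}\bigr].$$
Integrating along the contour, we obtain
$$\operatorname{div}F=-2T<0.\tag{18}$$

### 7.4 End of the proof

The last step is the Bendixson–Dulac argument for limit sets, as in Benaïm and Hirsch [16]. We give it in full because $F$ is not smooth at the origin.

Let $U\subset\mathcal D$ be the interior of the union of $\mathcal K$ with the bounded components of its complement. Take a smooth function $\Theta$ with values in $[0,1]$, equal to $0$ within distance $\delta$ of the origin and to $1$ beyond distance $2\delta$, with $|\nabla\Theta|\le C/\delta$. The flow of $\Theta F$ preserves $\mathcal K$ and therefore $U$. Hence $\int_U\operatorname{div}(\Theta F)=0$, and (18) gives
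$$2\int_U\Theta T=\int_UF\cdot\nabla\Theta=O(\delta).$$
Letting $\delta\to0$ shows that $U$ is empty. So $\mathcal K$ has no interior and its complement is connected.

By §7.2, $\mathcal K$ contains a nonzero point so close to the origin that $F\ne0$ there. Take a short transversal segment through this point. We can choose its endpoints outside $\mathcal K$, since an invariant set containing a transversal interval would have interior.

Sweep the segment by the flow to form a small box. The two sides swept by the endpoints avoid $\mathcal K$, and hence avoid $\Gamma_n$ for large $n$. By §7.3, every arc of $\Gamma_n$ which meets the segment traverses the box in the direction of $F$. At least one such arc exists. The winding numbers of $\Gamma_n$ about the two endpoints are therefore different.

On the other hand, both endpoints can be joined to infinity outside $\mathcal K$. So both winding numbers vanish for large $n$. This contradiction proves Theorem 4. ∎

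*Remark.* Boundedness cannot replace the hypothesis "pulse or periodic wave". If $v>0$, $\beta=O(v)$ and $\alpha=o(v)$, the first case of §7.1 shows that the solution issued from the origin is bounded on $\mathbb R$. It also tends locally to $\operatorname{sech}s$.

## 8. Degeneracies to the bright soliton

The table collects the conditions under which the soliton (2) with $c\ne0$ is a limit of waves of CGL3.

| Waves of CGL3 | Necessary condition | Attained |
|---|---|---|
| pulses with one soliton | $p_i=0$ | yes, by a Galilean image of $A_0$ |
| pulses with at most $N\ge2$ solitons | $p_i=O(e^{-\pi/(N\lvert\alpha\rvert)})$ | yes, at exactly this order |
| all pulses and periodic waves | $p_i=o(\lvert q_i\rvert+\lvert\gamma\rvert)$ | optimal rate not determined |

We have not determined the optimal rate in the last line, nor whether moving pulses with a single hump exist far from $A_0$.
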